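\documentclass[10pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\spanop}{span}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title[Orthonormal bases of inner functions]
{The extremal case of Rudin's problem on bounded orthonormal bases for Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rudin asked for a uniformly bounded orthonormal basis of the Hardy space of the unit ball of $\mathbb C^n$. The smallest conceivable bound is $1$, and a basis attains it exactly when it consists of inner functions. Combining a Lyapunov-type theorem for inner functions with a greedy procedure of He, Tang and Zhang, we prove that such a basis exists in every dimension, and on every smooth bounded strictly pseudoconvex domain. It can be chosen to be a Schauder basis of $H^p$ for all $1<p<\infty$ at once.
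\end{abstract}

\maketitle

In the unit disc, the monomials form an orthonormal basis of $H^2$ and have modulus one on the boundary. In the unit ball $B_n\subset\mathbb C^n$, $n\ge2$, the normalized monomials are not uniformly bounded, and Rudin asked for a uniformly bounded replacement.\footnote{See \cite[Problems~1 and~2]{Bou16}, where the problem is stated for homogeneous polynomials and for the whole space, including strictly pseudoconvex domains. There it asks only for some uniform bound; we do not claim that the extremal form below appears in print in these words.} On a probability space $\|f\|_\infty\ge\|f\|_2$, with equality only when $|f|$ is constant. The extremal case of the problem is therefore the following.

\par\vspace{0.03in}
\emph{Does $H^2(B_n)$ have an orthonormal basis bounded by $1$, that is, an orthonormal basis of inner functions?}
\par\vspace{0.03in}

Nonconstant inner functions exist by the work of Aleksandrov and L\o w \cite{Ale82,Ale84,Low84}. Bourgain constructed bounded bases of homogeneous polynomials for $n=2,3$ \cite{Bou85,Bou16}. Recently Gon\c calves, Ferreira and Radziwi\l\l\ \cite{GFR26} and Wang, Zhang and Zhu \cite{WZZ26} did so for all $n$. Such bases cannot attain the bound $1$, since nonconstant polynomials are not inner when $n\ge2$. Without homogeneity, the mixing method of Olevski\u\i\ \cite{Ole75,OP75} gives a bound independent of $n$ \cite[Appendix~I]{Rud86}, and bounded bases on strictly pseudoconvex domains \cite{Bou16}. Pe\l czy\'nski \cite{Pel76} refined this method to produce bounds of the form $1+\varepsilon$. None of these constructions gives a basis of inner functions.

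We answer the question affirmatively. Our basis also satisfies the analogue of M.~Riesz's theorem on the convergence of Taylor series.

\begin{thm}\label{thm:main}
Let $n\ge2$, and let $\Omega\subset\mathbb C^n$ be the unit ball, or any bounded strictly pseudoconvex domain with $C^\infty$ boundary, with normalized surface measure $\sigma$. Then $H^2(\Omega)$ has an orthonormal basis $(u_k)$ consisting of inner functions. It can be chosen so that, for every $1<p<\infty$ and every $f\in H^p(\Omega)$, the series $\sum_k\langle f,u_k\rangle u_k$ converges to $f$ in $H^p(\Omega)$.
\end{thm}

The first assertion is a case of a general criterion. Let $\mu$ be a probability measure with $L^2(\mu)$ separable, and write $\langle f,g\rangle=\int f\bar g\,d\mu$. Let $\cA$ be a norm-closed unital subalgebra of $L^\infty(\mu)$. Call $u\in\cA$ \emph{inner} if $|u|=1$ a.e., and let $\cD$ be the linear span of the inner functions. Call $\cA$ \emph{diffuse} if the distribution of some inner function has no atoms.

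\begin{thm}\label{thm:criterion}
Let $\cA$ be diffuse. The closure of $\cA$ in $L^2(\mu)$ has an orthonormal basis of inner functions if and only if $\cD$ is dense in it.
\end{thm}

We take our strategy from the solution by He, Tang and Zhang \cite{HTZ26} of the separable case of Kadison's problem on bases of unitaries (see \cite{HTXZ26} for the general case). They use a Lyapunov theorem to replace a contraction by a unitary with the same values on finitely many functionals. They then exhaust a given vector greedily, the gains being bounded below by a harmonic series. Their Lyapunov theorem produces projections, and $H^\infty(\Omega)$ has no nontrivial ones, so we begin with a substitute.

\begin{lem}\label{lem:lyapunov}
Let $\cA$ be diffuse, let $a\in\cD$ with $\|a\|_\infty<1$, and let $F\subset L^2(\mu)$ be finite. Then there is an inner function $u$ with $u-a\perp F$.
\end{lem}

\begin{proof}
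Let $v$ be an inner function whose distribution has no atoms. Put $\Phi(f)=(\langle f,g\rangle)_{g\in F}$, and choose a linear map $\Lambda:\Phi(\cD)\to\cD$ with $\Phi\Lambda=\mathrm{id}$. Fix $\rho<1$ and a closed ball $Q\subset\Phi(\cD)$ centred at $0$ such that $e_y=a+\Lambda y$ satisfies $\|e_y\|_\infty\le\rho$ for $y\in Q$. All $e_y$ lie in the span of finitely many inner functions. If $w$ is the product of these, then $\bar e_yw\in\cA$. For $N\ge1$ and $y\in Q$, define
\[
 u_{N,y}=\frac{e_y+wv^N}{1+\bar e_ywv^N}
 =e_y+\sum_{k\ge1}(1-|e_y|^2)(-\bar e_y)^{k-1}w^kv^{kN}.
\]
The denominator is invertible in $\cA$ and has the same modulus as the numerator. Hence $u_{N,y}$ is inner, and it depends continuously on $y$.

For $\chi\in L^1(\mu)$ and $k\ge1$, the image of $\chi\,d\mu$ under $v^k$ has no atoms. By Wiener's lemma,
\[
 \frac1M\sum_{N=1}^M\Bigl|\int\chi v^{kN}\,d\mu\Bigr|^2\longrightarrow0 .
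\]
For fixed $k$, the functions $(1-|e_y|^2)\bar e_y^{\,k-1}w^k\bar g$ with $y\in Q$ and $g\in F$ form a bounded subset of a finite-dimensional subspace of $L^1(\mu)$. Also, the $k$th term of the series has modulus at most $\rho^{k-1}$. So $\sup_{y\in Q}|\Phi(e_y-u_{N,y})|$ can be made arbitrarily small by a suitable choice of $N$.

Since $e_y-u_{N,y}\in\cD$, we can thus choose $N$ so that $y\mapsto\Phi(e_y-u_{N,y})$ maps $Q$ into itself. Brouwer's theorem gives a fixed point $y$. As $\Phi(e_y)=\Phi(a)+y$, it satisfies $\Phi(u_{N,y})=\Phi(a)$.
\end{proof}

The next statement is the greedy step of \cite{HTZ26}, rewritten as a sequence of plane rotations. We shall need the freedom to impose new constraints at every step.

\begin{claim}\label{claim:chain}
Let $\cA$ be diffuse and let $b_0\in\cD$ with $\|b_0\|_2=1$. For $k\ge1$, given $b_{k-1}$ and any finite set $F_k\subset L^2(\mu)$, put
\[
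 s_k=\frac1{2\|b_{k-1}\|_\infty},\qquad c_k=(1-s_k^2)^{1/2},\qquad \varepsilon_k=c_1\cdots c_k .
\]
One can choose $r_k\in\cD$, orthogonal to $F_k$ and to $b_0,r_1,\dots,r_{k-1}$, with $\|r_k\|_2=1$ and $\|r_k\|_\infty\le2$, so that the first of the two functions
\[
 u_k=s_kb_{k-1}+c_kr_k,\qquad b_k=c_kb_{k-1}-s_kr_k
\]
is inner. However the sets $F_k$ are chosen, the following hold.
\begin{enumerate}
\item[(i)] The functions $u_1,\dots,u_k,b_k$ form an orthonormal basis of the space $\spanop(b_0,r_1,\dots,r_k)$, and $b_k-\varepsilon_kb_0\in\spanop(r_1,\dots,r_k)$.
\item[(ii)] The numbers $\varepsilon_k$ decrease to $0$, and $(u_k)$ is an orthonormal basis of the closed span of $b_0,r_1,r_2,\dots$.
\end{enumerate}
\end{claim}

\begin{proof}
Lemma~\ref{lem:lyapunov} gives an inner function $u_k$ such that $u_k-s_kb_{k-1}$ is orthogonal to $F_k$ and to $b_0,r_1,\dots,r_{k-1}$. By induction $b_{k-1}$ is a unit vector in the span of the latter functions, so $\|u_k-s_kb_{k-1}\|_2=c_k$. Put $r_k=(u_k-s_kb_{k-1})/c_k$. Since $s_k\le1/2$, we have $\|r_k\|_\infty\le\sqrt3$. The pair $(u_k,b_k)$ arises from the orthonormal pair $(b_{k-1},r_k)$ by an orthogonal matrix, which gives (i).

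Write $M_k=\|b_k\|_\infty\ge1$. Then $M_k\le M_{k-1}+2s_k=M_{k-1}+1/M_{k-1}$, so $M_k^2\le M_{k-1}^2+3$. Therefore
\[
 \sum_{k\ge1}s_k^2\ge\sum_{k\ge1}\frac1{4(M_0^2+3k)}=\infty,
\]
and $\varepsilon_k\to0$. Set $\varepsilon_0=1$. By (i), for $0\le l\le k$ the distance from $b_l$ to $\spanop(u_1,\dots,u_k)$ is $\langle b_l,b_k\rangle=\varepsilon_k/\varepsilon_l$. Thus the closed span of $(u_k)$ contains every $b_l$, and hence every $r_l$.
\end{proof}

We call this process the \emph{chain} started at $b_0$. After $k$ steps its \emph{residual} is $b_k$ and its \emph{weight} is $\varepsilon_k$.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Necessity is clear. Conversely, let $(f_m)$ be a sequence in which every element of a countable $L^2$-dense subset of $\cD$ occurs infinitely often. At stage $m$, let $V$ be the span of the inner functions chosen so far, and $P_V$ the orthogonal projection onto $V$. If $f_m\notin V$, start a chain at the normalization of $f_m-P_Vf_m\in\cD$, taking each $F_k$ to be a basis of $V$. It produces orthonormal inner functions orthogonal to $V$. By Claim~\ref{claim:chain}(ii), adjoining finitely many of them brings the span within $1/m$ of $f_m$. The resulting orthonormal system has $\cD$ in its closed span.
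\end{proof}

From now on $\mu=\sigma$ and $\cA=H^\infty(\Omega)$, and we identify $H^p=H^p(\Omega)$ with a subspace of $L^p(\sigma)$. Let $A(\Omega)$ be the algebra of holomorphic functions continuous on $\overline\Omega$. We use the following known facts.
\begin{enumerate}
\item[(a)] $H^p=H^2\cap L^p(\sigma)$ for $2\le p\le\infty$. For $1<p<\infty$, the algebra $A(\Omega)$ is dense in $H^p$, and the orthogonal projection onto $H^2$ is bounded on $L^p(\sigma)$. See \cite{Rud80} for the ball and \cite{PS77,LS16} in general.
\item[(b)] If $\varphi>0$ is continuous on $\partial\Omega$ and $\eta>0$, there is $g\in A(\Omega)$ with $|g|\le\varphi$ on $\partial\Omega$ and $\sigma(|g|\ne\varphi)<\eta$. This is due to L\o w \cite{Low84}; see also \cite[Section~2]{Bou16}.
\end{enumerate}
The next lemma is known from \cite{Ale82,Ale84,Low84}. We include the usual argument for completeness. Here $m$ denotes normalized Lebesgue measure on the circle $\mathbb T$.

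\begin{lem}\label{lem:dense}
The space $\cD$ is dense in $H^p$ for $1<p<\infty$. There is an inner function $v$ whose distribution is $\kappa\,dm$, with $\kappa$ and $1/\kappa$ bounded.
\end{lem}

\begin{proof}
Let $f\in A(\Omega)$ with $\|f\|_\infty<1$. Apply (b) to $(1-|f|)/2$ to obtain $g$. Apply it again, to a function $0<\varphi\le1$ that equals $1$ off a small set but not everywhere, to obtain $h$. If the exceptional sets are small enough, then $\|gh^N\|_2\ge\|1-|f|\|_2/3$ for all $N$. Also $\|f+gh^N\|_\infty<1$. By the maximum principle, $gh^N\to0$ pointwise in $\Omega$. The Poisson kernels span a dense subspace of $L^1(\sigma)$, so $gh^N\to0$ weak$^*$ in $L^\infty(\sigma)$.

Now fix $f_0\in A(\Omega)$ with $\|f_0\|_\infty<1$, a function $\chi\in L^1(\sigma)$, and $\eta>0$. By the above we can choose $f_k=f_{k-1}+g_k\in A(\Omega)$ with $\|f_k\|_\infty<1$ and
\[
 \|g_k\|_2\ge\tfrac13\|1-|f_{k-1}|\|_2,\qquad
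 |\langle g_k,\chi\rangle|\le2^{-k}\eta,\qquad
 |\langle g_k,g_l\rangle|\le4^{-k}\quad(l<k).
\]
The partial sums of $\sum g_k$ are bounded and the cross terms are absolutely summable. Hence $\sum\|g_k\|_2^2<\infty$, and $(f_k)$ converges in $L^2$. Its limit $u$ is inner and $|\langle u-f_0,\chi\rangle|\le\eta$. So every $\chi\in L^1(\sigma)$ orthogonal to $\cD$ is orthogonal to $A(\Omega)$. Density follows from (a) and the Hahn--Banach theorem.

In particular there is a nonconstant inner function $v$. After composing with an automorphism of the disc, we may assume that $v(z_0)=0$ for some $z_0\in\Omega$. Then $v^k$ has mean zero for harmonic measure at $z_0$ whenever $k\ge1$, so $v$ carries this measure to $m$. Since $\partial\Omega$ is smooth, harmonic measure at $z_0$ has a density with respect to $\sigma$ that is bounded above and away from zero.
\end{proof}

Theorem~\ref{thm:criterion} now gives the first assertion of Theorem~\ref{thm:main}. For the second, the starting points of the chains must be chosen with care. They will be derived from the following basis.

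\begin{lem}\label{lem:base}
There is an orthonormal basis $(\phi_j)$ of $H^2$, contained in $\cD$, such that for every $1<p<\infty$
\[
 \sup_j\|\phi_j\|_p<\infty,\qquad \sup_j\|Q_j\|_{L^p\to L^p}<\infty,
\]
where $Q_j$ is the orthogonal projection onto $\spanop(\phi_1,\dots,\phi_j)$.
\end{lem}

\begin{proof}
Call an operator between $L^2$-spaces of finite measures \emph{regular} if it is bounded from $L^p$ to $L^p$ for every $1<p<\infty$. Adjoints, products, finite direct sums and, by Fubini's theorem, tensor products of regular operators are regular. For closed subspaces $X,Y$ with regular orthogonal projections $P_X,P_Y$, write $X\sim Y$ if some regular $U$ satisfies $U^*U=P_X$ and $UU^*=P_Y$. This is an equivalence relation that respects finite direct sums and tensor products. An orthogonal sum of two such subspaces inside one $L^2$-space is equivalent to their direct sum over the disjoint union.

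Write $L=L^2(\mathbb T)$, $L_+=H^2(\mathbb T)$ and $H=H^2(\Omega)$. Nonatomic standard probability spaces are isomorphic, so
\[
 L\sim L\oplus L,\qquad L\sim L\otimes L^2(\sigma).
\]
By M.~Riesz's theorem, the map sending $z^k$ to $z^{2k}$ for $k\ge0$, and $z^{-k}$ to $z^{2k-1}$ for $k\ge1$, is regular. Thus $L\sim L_+=\mathbb C\oplus zL_+\sim\mathbb C\oplus L$. By (a), $P_H$ is regular, and tensoring gives $L\otimes H\sim H\oplus(L\otimes H)$. Hence
\[
 L\sim(L\otimes H)\oplus(L\otimes H^\perp)\sim H\oplus(L\otimes H)\oplus(L\otimes H^\perp)\sim H\oplus L .
\]
Next, take $v$ and $\kappa$ from Lemma~\ref{lem:dense}, and let $G$ be an outer function in the disc with $|G|^2=1/\kappa$ on $\mathbb T$. The operator $g\mapsto(G\cdot P_{L_+}g)\circ v$ is regular, and it maps $L_+$ isometrically onto a subspace $Z\subset H$. So $Z\sim L$, and
\[
 H\sim L\oplus(H\ominus Z)\sim L\oplus L\oplus(H\ominus Z)\sim L\oplus H\sim L\sim L_+ .
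\]
Let $U$ be a regular operator implementing $L_+\sim H$. By M.~Riesz's theorem, the functions $\psi_j=U(z^{j-1})$ form an orthonormal basis of $H$ satisfying both estimates of the lemma.

It remains to move this basis into $\cD$. We construct regular unitaries $T_0=I,T_1,\dots$ of $L^2(\sigma)$, equal to the identity on $H^\perp$, such that $\phi_i=T_j\psi_i$ belongs to $\cD$ and does not depend on $j\ge i$. Given $T_{j-1}$, put $\psi=T_{j-1}\psi_j$ and $q=j+1$. Then $\psi\in H^q$ and $\psi\perp\phi_1,\dots,\phi_{j-1}$. By Lemma~\ref{lem:dense}, $\psi$ can be approximated in $L^q$ by unit vectors $\phi\in\cD$ that are orthogonal to $\phi_1,\dots,\phi_{j-1}$ and satisfy $\langle\psi,\phi\rangle>0$.

Let $\tau_j$ be the reflection in $(\phi+\psi)^\perp$ followed by the reflection in $\phi^\perp$. It is regular, sends $\psi$ to $\phi$, and fixes $H^\perp$ and $\phi_1,\dots,\phi_{j-1}$. As $\phi\to\psi$ in $L^q$, it tends to $I$ in the operator norm of $L^p$, uniformly for $q/(q-1)\le p\le q$. Choose $\phi$ so that $\|\tau_j-I\|_{L^p\to L^p}\le2^{-j}$ in this range, and set $T_j=\tau_jT_{j-1}$. The operators $T_j$ converge in norm on every $L^p$, $1<p<\infty$, to a regular unitary $T$ with $TH=H$. The basis $\phi_j=T\psi_j$ has all the required properties.
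\end{proof}

We now run infinitely many chains simultaneously. The functions $r_k$ that they consume must be removed from the basis $(\phi_j)$, and a supply of spare functions lets us do this by an operator bounded on $L^p$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The construction.} In stages $j=1,2,\dots$ we create auxiliary functions $y_1,y_2,\dots\in\cD$, numbered in order of creation, with $\|y_l\|_2=1$ and $\|y_l\|_\infty\le2$. If $y_l$ is created in stage $j$, we require it to be orthogonal to
\begin{equation}\label{eq:constraints}
\begin{gathered}
 \phi_1,\dots,\phi_j\quad\text{and all products of at most $l$ factors}\\
 \text{taken from }y_1,\bar y_1,\dots,y_{l-1},\bar y_{l-1}.
\end{gathered}
\end{equation}
Repeated factors are allowed. These are finitely many conditions, and they make $(y_l)$ orthonormal. Each $y_l$ is either \emph{spare}, and obtained from Lemma~\ref{lem:lyapunov} with $a=0$, or \emph{active}, and obtained as the function $r_k$ in a step of a chain.

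Stage $j$ has two parts. First, for each auxiliary function $y$ created in stage $j-1$, create a new spare function $y^+$. Put
\[
 a_j=\phi_j-\sum_y\langle\phi_j,y\rangle(y-y^+)\in\cD,
\]
the sum being over all $y$ created before stage $j$. By \eqref{eq:constraints}, the function $\phi_j-\sum_y\langle\phi_j,y\rangle y$ is orthogonal to every auxiliary function, so $\|a_j\|_2=1$. Second, start the $j$th chain at $a_j$. Advance each of the chains $1,\dots,j$ until its weight is at most $2^{-j}$, using the set \eqref{eq:constraints} as $F_k$ at every step. By Claim~\ref{claim:chain}(ii), this takes finitely many steps. Let $u_1,u_2,\dots$ now denote the inner functions produced by all the chains, in order of creation.

\emph{Completeness.} Let $Y\subset H^2$ be the closed span of all auxiliary functions, and $Y_0$ that of the active ones. The map $y\mapsto y^+$ is a bijection from the auxiliary functions onto the spare ones. Therefore
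\[
 Rf=f-\sum_l\langle f,y_l\rangle(y_l-y_l^+)
\]
defines an isometry of $L^2(\sigma)$ that maps $H^2$ onto $H^2\ominus Y_0$. By \eqref{eq:constraints}, $R\phi_j=a_j$. So the $a_j$ and the active functions together form an orthonormal basis of $H^2$. Each member of this basis belongs to exactly one chain, and every chain is advanced infinitely often. By Claim~\ref{claim:chain}(ii), $(u_k)$ is an orthonormal basis of $H^2$.

\emph{An estimate on $Y$.} Let $p\ge2$ be an even integer and let $f,g\in L^p$. H\"older's inequality gives $\frac{d^2}{dt^2}\|f+tg\|_p^2\le2(p-1)\|g\|_p^2$ wherever $f+tg\ne0$. Consequently
\[
 \|f+g\|_p^2\le\|f\|_p^2+(p-1)\|g\|_p^2
 \qquad\text{if }\langle g,|f|^{p-2}f\rangle=0 .
\]
By \eqref{eq:constraints}, this applies when $l\ge p$, $f\in\spanop(y_1,\dots,y_{l-1})$ and $g\in\mathbb Cy_l$. Bounding the first $p-1$ terms by the Cauchy--Schwarz inequality and adding the others one at a time, we obtain
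\begin{equation}\label{eq:lambda}
 \|f\|_p\le2\sqrt p\,\|f\|_2\qquad(f\in Y).
\end{equation}
Hence an operator of norm at most $C$ on $L^2$, with range in $Y$, has norm at most $2C\sqrt p$ on $L^p$. In particular $R$ and $R^*$ are bounded on $L^p$, because $R-I$ and $R^*-I$ have range in $Y$. By Lemma~\ref{lem:base}, $K_p=\sup_j\|a_j\|_p$ is finite.

\emph{The partial sums.} Let $S_k$ be the orthogonal projection onto the span of $u_1,\dots,u_k$, and suppose that $u_k$ is created in stage $j$. Let $b^{(i)}$ and $\varepsilon^{(i)}$ be the residual and the weight of the $i$th chain just after that step. Claim~\ref{claim:chain}(i) gives
\begin{equation}\label{eq:partial}
 S_k=RQ_jR^*+P'-P'',
\end{equation}
where $P'$ projects onto the span of the active functions created so far, and $P''$ onto the span of the orthonormal functions $b^{(1)},\dots,b^{(j)}$.

The first term of \eqref{eq:partial} is bounded on $L^p$ uniformly in $j$, by Lemma~\ref{lem:base}. The second has norm at most $2\sqrt p$, by \eqref{eq:lambda}. For the third, the previous stage ensured $\varepsilon^{(i)}\le2^{1-j}$ for $i<j$, so $\sum_{i\le j}\varepsilon^{(i)}\le2$. The functions $b^{(i)}-\varepsilon^{(i)}a_i$ lie in $Y$, are mutually orthogonal, and have $L^2$-norm at most $1$. Thus, for all scalars $t_i$,
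\[
 \Bigl\|\sum_{i\le j}t_ib^{(i)}\Bigr\|_p\le(2K_p+2\sqrt p)\Bigl(\sum_{i\le j}|t_i|^2\Bigr)^{1/2}.
\]
Since $\|P''f\|_2\le\|f\|_p$, the norm of $P''$ on $L^p$ is at most $2K_p+2\sqrt p$.

We have shown that $\sup_k\|S_k\|_{L^p\to L^p}<\infty$ for every even $p$. Interpolation and duality extend this to all $1<p<\infty$. If $f\in H^\infty$, then $S_kf\to f$ in $L^2$, and $(S_kf)$ is bounded in every $L^q$ with $q<\infty$. Hence $S_kf\to f$ in $L^p$. Since $H^\infty$ is dense in $H^p$, the same holds for every $f\in H^p$.
\end{proof}

\begin{cor}
\begin{enumerate}
\item[(i)] In the basis of Theorem~\ref{thm:main}, every Toeplitz operator $T_\varphi$ with $\varphi\in L^\infty(\sigma)$ has constant diagonal $\int\varphi\,d\sigma$. For every $1<p<\infty$, the basis vectors and their coefficient functionals on $H^p$ all have norm one.
\item[(ii)] Let $\mu$ be any nonatomic probability measure on $\mathbb T$ with full support. The closure of the analytic polynomials in $L^2(\mu)$ has an orthonormal basis of finite Blaschke products.
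\end{enumerate}
\end{cor}

\begin{proof}
Part (i) follows from $|u_k|=1$ and H\"older's inequality. For (ii), apply Theorem~\ref{thm:criterion} to the disc algebra. It is closed in $L^\infty(\mu)$, and it is diffuse because $z$ has distribution $\mu$. Its inner elements are the finite Blaschke products, which include the monomials.
\end{proof}

\noindent\emph{Sources of the ideas.} The combination of a Lyapunov theorem with a greedy iteration, and the harmonic series in Claim~\ref{claim:chain}, come from \cite{HTZ26}, whose authors credit Jesse Peterson with the short form of their proof. The fraction in Lemma~\ref{lem:lyapunov} is a classical device going back to Nevanlinna; compare \cite{BGM77}. The first half of Lemma~\ref{lem:base} is Pe\l czy\'nski's decomposition method together with Boas's isomorphism \cite{Boa55}, carried out unitarily and for all $p$ at once. That $H^p(B_n)$ is isomorphic to $H^p$ of the disc is known \cite{Woj83}. Mixing a basis with a Rademacher-like sequence to obtain bounded orthonormal bases of $L^p$ goes back to \cite{Ole75}; see also \cite{Nie07}.

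\end{document}
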